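\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[A straight-line homotopy]{Decomposition of the diagonal for Fano
hypersurfaces by a straight-line homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloch, Esnault and Levine decomposed the diagonal, in motivic cohomology
with modulus, for an arbitrary hypersurface $X\subset\P^n$ of degree
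$d\le n$. We give a short proof of their theorem: on a suitable
alteration, and away from a divisor in good position, the diagonal is the
boundary of the graph of a straight-line homotopy. The proof works with
integer coefficients, and for any $X$ defined by equations whose degrees
add up to at most $n$. The same geometry shows directly that, over $\F_q$,
the eigenvalues of Frobenius on $H^i(\overline X,\Q_\ell)$, $i\ge 1$, are
divisible by $q$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\P^n$ be defined over a field $k$ by nonzero forms
$f_1,\dots,f_r$ of degrees $d_1\ge\dots\ge d_r\ge1$, and put
$U=\P^n\setminus X$. When $k=\F_q$, the trace formula
\begin{equation}
|U(\F_q)|=\sum_i(-1)^i\,{\rm Tr}\big({\rm Frob}\mid
H^i_c(\overline U,\Q_\ell)\big)
\end{equation}
turns divisibility of the eigenvalues of the geometric Frobenius into
congruences for the number of points. Ax \cite{Ax} and Katz \cite{Ka}
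proved by $p$-adic methods that $q^\kappa$ divides $|U(\F_q)|$, where
\begin{equation}
\kappa=\max\Big\{0,\Big[\frac{n-d_2-\dots-d_r}{d_1}\Big]\Big\}.
\end{equation}
The eigenvalues themselves are divisible by $q^\kappa$, by the work of
Esnault \cite{E3} and Esnault--Katz \cite{EK}. Those proofs, like the later
refinements in \cite{WZ}, take the Ax--Katz theorem as input. The analogous
bound on the Hodge filtration in characteristic $0$ is found in \cite{DD},
\cite{E}, \cite{ENS}.

For a hypersurface of degree at most $n$, Bloch, Esnault and Levine
\cite{BEL} found a geometric reason for the divisibility by $q$, namely a
version for the pair $(\P^n,X)$ of Bloch's decomposition of the diagonal
\cite[appendix to lecture 1]{B}. Our aim is to prove their theorem by one
explicit formula.

We first recall the terms of the statement. An \emph{alteration}
$\pi:(\P,Y)\to(\P^n,X)$ is a surjective, generically finite morphism from
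a smooth projective variety $\P$, for which the closed subset
$Y=\pi^{-1}(X)$ is a strict normal crossing divisor.\footnote{Varieties
are integral. As in de Jong's theorem, which also supplies the alterations
of \cite{BEL}, ``smooth'' means smooth over a finite extension of $k$. For
perfect $k$ this is the same as smooth over $k$. For imperfect $k$ one
cannot ask for a pair with $k$-smooth strata: take for $X$ the hypersurface
$z_0^p=az_1^p$ with $a\notin k^p$.} The \emph{strata} of $Y$ are the
irreducible components of the intersections of components of $Y$.

Put $S^m=\Spec k[t_0,\dots,t_m]/(\sum t_i-1)$. Given a closed subset $B$ of
a smooth scheme $T$, write $\sZ^n(T,\sI(B),m)$ for the free abelian group on
the codimension $n$ subvarieties of $T\times S^m$ that meet the faces
properly and do not meet $B\times S^m$. The group of \emph{motivic
cohomology with modulus} that concerns us is
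\begin{equation}
H^{2n}_M(T,\sI(B),\Z(n))=\sZ^n(T,\sI(B),0)\big/\partial\sZ^n(T,\sI(B),1),
\end{equation}
where $\partial$ is the restriction to the face $t_1=0$ minus the
restriction to the face $t_0=0$. For an alteration $\pi$, let $\Delta$ be
the part of the graph of $\pi$ lying in $\P\times U$. It has codimension
$n$ and avoids $Y\times U$, so it has a class
$[\Delta]\in H^{2n}_M(\P\times U,\sI(Y\times U),\Z(n))$.

\begin{thm}\label{thm:mot}
Let $k$ be any field, and assume $d_1+\dots+d_r\le n$. There exist an
alteration $\pi:(\P,Y)\to(\P^n,X)$ and a divisor $A\subset\P$, meeting every
stratum of $Y$ in codimension $\ge1$, such that $[\Delta]$ restricts to zero
in
\[
H^{2n}_M\big((\P\setminus A)\times U,\sI((Y\setminus A)\times U),\Z(n)\big).
\]
\end{thm}

Taking $r=1$ and tensoring with $\Q$ gives \cite[Theorem 1.1]{BEL}.

Our starting point is that of \cite{BEL}, and goes back to Roitman
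\cite{Ro}: a count of equations shows that each $y\in U$ lies on a line
meeting $X$ at a single point $x$. (Such lines are studied as
$\A^1$-lines in \cite[\S3]{CZ}.) In \cite{BEL} the alteration is chosen
independently of the lines, which then live on a generically finite cover
of $\P$. The cover is made finite over the generic points of the strata by
Bloch's theorem on blowing up faces \cite[Theorem 2.1.2]{BJAG}. A rational
function is then constructed on the family of lines and normalized over
$Y$, and its graph is pushed down to $\P$.

We apply de Jong's theorem to a variety of pairs $(y,x)$ rather than to
$\P^n$. Both $y$ and $x$ then become morphisms $\P\to\P^n$, and in an affine
chart of $\P^n$ we can join them by the homotopy $t_0y+t_1x$. This homotopy
keeps $Y$ inside $X$ and ends in $X$, so its graph is the required relation.
No blow-up of strata, rational function or push-forward occurs. The only
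substantial result we quote is de Jong's, which is needed in any case for
an alteration to exist.

The variety of pairs $(y,x)$ also yields the cohomological consequences,
with no need for cycle maps or purity.

\begin{thm}\label{thm:coh}
Assume $d_1+\dots+d_r\le n$. Let $H$ be either $H^i_c(U)$ with $i\ge0$, or
$H^i(X)$ with $i\ge1$.
\begin{enumerate}
\item For de Rham cohomology over a field of characteristic $0$, the Hodge
filtration satisfies $F^1H=H$. In particular ${\rm gr}^0_FH=0$.
\item For geometric $\ell$-adic cohomology over $\F_q$, $\ell\nmid q$, each
eigenvalue of Frobenius on $H$ is $q$ times an algebraic integer.
\item For rigid cohomology over a perfect field of characteristic $p$, each
slope of Frobenius on $H$ is at least $1$.
\end{enumerate}
\end{thm}

For hypersurfaces, \cite{BEL} obtains these conclusions from its Theorem
1.2, which says that they follow, for any $X$, from a decomposition of the
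diagonal. We neither use nor reprove that implication.

We end with two comments. The hypothesis $\sum d_j\le n$ means
$\kappa\ge1$. Thus, for the first power of $q$, we get the motivic proof
asked for in \cite[\S1.4]{BER} for arbitrary systems of equations. We say
nothing about higher powers of $q$. Secondly, the method of \cite{BEL}
allows one to take $\pi$ birational in characteristic $0$, although their
theorem does not assert this. Our $\pi$ has in general degree $>1$, and in
exchange no denominator appears.

\section{The proof of Theorem \ref{thm:mot}}

Let $y=(y_0,\dots,y_n)$ and $x=(x_0,\dots,x_n)$ be homogeneous coordinates
on the two factors of $\P^n\times\P^n$, and expand
\[
f_j(sy+tx)=s^{d_j}f_j(y)+\sum_{i=1}^{d_j}s^{d_j-i}\,t^i\,f_{ji}(y,x).
\]
The polynomial $f_{ji}$ is bihomogeneous of bidegree $(d_j-i,i)$. Let
$\Sigma\subset\P^n\times\P^n$ be the closed subscheme defined by all the
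$f_{ji}$, for $1\le j\le r$ and $1\le i\le d_j$. In other words, $\Sigma$
is the locus where
\begin{equation}\label{key}
f_j(sy+tx)=s^{d_j}f_j(y)\qquad(j=1,\dots,r)
\end{equation}
holds identically in $s$ and $t$.

We use de Jong's theorem in the following form.

\begin{thm}[{\cite[Theorem 4.1 and Remark 4.2]{DJ}}]\label{thm:dJ}
Let $W$ be a projective variety over $k$, and $Z\subsetneq W$ a closed
subset. There are a projective variety $\P$, smooth over a finite extension
of $k$, and a surjective, generically finite $k$-morphism $\P\to W$ such
that the preimage of $Z$ is a strict normal crossing divisor.
\end{thm}

\begin{lem}\label{lem:alt}
There are an alteration $\pi:(\P,Y)\to(\P^n,X)$ and a morphism
$\xi:\P\to\P^n$ such that $(\pi,\xi)$ factors through $\Sigma$.
\end{lem}

\begin{proof}
Each fibre of the first projection $\pr_1:\Sigma\to\P^n$ is cut out in an
$n$-dimensional projective space by $\sum d_j\le n$ forms of positive
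degree, so it is not empty. Choose a closed point of the generic fibre, and
let $W\subset\Sigma$ be its closure. Then $W$ is a projective variety, and
$\pr_1:W\to\P^n$ is surjective and generically finite. Apply Theorem
\ref{thm:dJ} to $W$ and $Z=W\cap\pr_1^{-1}(X)$, and let $\pi$ and $\xi$ be
the composites of $\P\to W$ with the two projections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mot}]
Take $\pi$ and $\xi$ as in Lemma \ref{lem:alt}.

\smallskip
\emph{The divisor.} Let $G\subset\P$ be the finite set consisting of the
generic points of $\P$ and of the strata of $Y$. If $k$ is infinite, choose
a linear form $\lambda$ on $\P^n$ that vanishes at no point of the finite
set $\pi(G)\cup\xi(G)$. If $k$ is finite, choose $\lambda$ over $\bar k$,
avoiding the finitely many points above that set. Its coefficients lie in a
finite extension $k'$, and we replace $\P$ by a connected component of
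$\P\otimes_kk'$. This is a finite \'etale cover, so Lemma \ref{lem:alt}
still holds for it, and the new set $G$ lies above the old one.

In both cases $\pi^*\lambda\cdot\xi^*\lambda$ is a section of
$\pi^*\sO(1)\otimes\xi^*\sO(1)$ that vanishes at no point of $G$. Its zero
locus is therefore a divisor $A$ meeting every stratum of $Y$ in codimension
$\ge1$. Put $V=\P\setminus A$.

\smallskip
\emph{The homotopy.} On $V$, the morphisms $\pi$ and $\xi$ are given by
vectors of regular functions $y,x\in\Gamma(V,\sO)^{n+1}$ with
$\lambda(y)=\lambda(x)=1$. On $V\times S^1$ we have
$\lambda(t_0y+t_1x)=t_0+t_1=1$. Hence the vector $t_0y+t_1x$ is nowhere
zero, and defines a morphism
\begin{equation}
h=t_0y+t_1x:\ V\times S^1\longrightarrow\P^n .
\end{equation}
By \eqref{key}, $f_j(t_0y+t_1x)=t_0^{d_j}f_j(y)$ for all $j$. Therefore
\begin{equation}\label{pre}
h^{-1}(U)=(V\setminus Y)\times\{t_0\neq0\}.
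\end{equation}

\smallskip
\emph{The cycle.} Let $\sD$ be the intersection of the graph of $h$ with
$V\times U\times S^1$. It is a closed subscheme of $V\times U\times S^1$
which projects isomorphically onto $h^{-1}(U)$. So it is integral of
dimension $n+1$, that is, of codimension $n$. By \eqref{pre}, it meets
neither $(Y\setminus A)\times U\times S^1$ nor the face $t_0=0$. On the
face $t_1=0$ we have $h=\pi$, so the scheme-theoretic intersection of $\sD$
with this face is $\Delta|_{V\times U}$, which is integral of codimension
$n$. Thus
\[
\sD\in\sZ^n\big(V\times U,\sI((Y\setminus A)\times U),1\big)
\quad\text{and}\quad\partial\sD=\Delta|_{V\times U}.\qedhere
\]
\end{proof}

\begin{ex}
Let $X\subset\P^2$ be the pair of lines $z_0z_1=0$. We may take for $\pi$
the identity, for $\xi$ the constant map to $(0:0:1)$, and $\lambda=z_2$.
Then $V=\A^2$, and $h$ is the radial contraction to the origin, which
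preserves the two axes. In general, the proof treats $X$ as if it were a
cone whose vertex $\xi$ varies with the point of $\P$.
\end{ex}

\section{The proof of Theorem \ref{thm:coh}}

Here $k$ is perfect, and $H^*_c$ is any one of the three theories with
compact supports, on separated $k$-schemes of finite type. We say that a
cohomology group has \emph{colevel} $\ge m$ if, respectively, it equals its
$F^m$, its Frobenius eigenvalues are $q^m$ times algebraic integers, or its
slopes are $\ge m$. The condition passes to subobjects, quotients and
extensions; in the de Rham case this is because the maps are strict for $F$.

We need the usual formal properties of these theories: pull-back by proper
maps, the long exact sequence of a closed subset, the K\"unneth formula and
Poincar\'e duality (see \cite{Be1}, \cite{Be2} for rigid cohomology). We
also need the fact that $H^i_c(M)$ has colevel $\ge0$ for all $M$ and $i$.
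In the three cases this follows from \cite[Th\'eor\`eme 8.2.4]{De},
\cite[Corollaire 5.5.3]{DeInt} and \cite[Th\'eor\`eme 3.1.2]{CL}.
Consequently
\begin{equation}\label{twist}
H^i_c(M\times\A^1)\cong H^{i-2}_c(M)(-1)\quad\text{has colevel}\ge1.
\end{equation}
Put $\Sigma_U=\Sigma\cap(U\times\P^n)$. This set and its locally closed
subsets are given their reduced structure.

\begin{lem}\label{lem:strat}
There is a finite filtration of $\Sigma_U$ by closed subsets whose
successive differences are of the form $M\times\A^1$.
\end{lem}

\begin{proof}
Let $(y,x)\in\Sigma_U$. Setting $(s,t)=(0,1)$ in \eqref{key} gives
$x\in X$, so $x$ and $y$ are distinct points of $\P^n$. Let $a$ be the least
index with $x_a\ne0$, and scale $x$ so that $x_a=1$. The vector $w=y-y_ax$
is nonzero. Let $b$ be the least index with $w_b\ne0$, and scale $y$ so that
$w_b=1$. The points with given $(a,b)$ form a locally closed subset
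$\Sigma_{ab}$, on which the scaled coordinates are regular functions. Taken
in lexicographic order, the $\Sigma_{ab}$ are the successive differences of
a filtration by closed subsets.

For a scalar $c$, \eqref{key} gives
\[
f_j\big(s(y+cx)+tx\big)=s^{d_j}f_j(y)=s^{d_j}f_j(y+cx).
\]
So the substitution $y\mapsto y+cx$ preserves $\Sigma_U$. It leaves $x$ and
$w$ unchanged, and adds $c$ to $y_a$. Let $M_{ab}\subset\Sigma_{ab}$ be the
locus $y_a=0$. Then
\[
M_{ab}\times\A^1\longrightarrow\Sigma_{ab},\qquad
((w,x),c)\longmapsto(w+cx,x)
\]
is an isomorphism, with inverse $(y,x)\mapsto((y-y_ax,x),y_a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
By Lemma \ref{lem:strat}, \eqref{twist} and the long exact sequences, each
$H^i_c(\Sigma_U)$ has colevel $\ge1$. We claim that
$\pr_1^*:H^i_c(U)\to H^i_c(\Sigma_U)$ is injective.

Over $U$, the alteration of Lemma \ref{lem:alt} is a composite of proper
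maps $\P\setminus Y\to\Sigma_U\to U$. So it is enough to show that
$\pi^*:H^i_c(U)\to H^i_c(\P\setminus Y)$ is injective. Let
$0\ne\alpha\in H^i_c(U)$. By Poincar\'e duality there is a class
$\beta\in H^{2n-i}(U)$ with $\alpha\cup\beta\ne0$ in
$H^{2n}_c(U)=H^{2n}(\P^n)$. The map $\pi^*:H^{2n}(\P^n)\to H^{2n}(\P)$ is
injective, because it takes the generator $c_1(\sO(1))^n$ to a class of
degree $\deg\pi\neq0$. Hence $\pi^*\alpha\cup\pi^*\beta\ne0$, and
$\pi^*\alpha\ne0$. This proves the claim.

It follows that $H^i_c(U)$ has colevel $\ge1$ for all $i$. For $i\ge1$ the
same is true of $H^i(\P^n)$, and hence of $H^i(X)$, by the exact sequence
\[
H^i(\P^n)\longrightarrow H^i(X)\longrightarrow H^{i+1}_c(U).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} Ax, J.: Zeroes of polynomials over finite fields, Amer. J.
Math. {\bf 86} (1964), 255--261.

\bibitem{Be1} Berthelot, P.: G\'eom\'etrie rigide et cohomologie des
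vari\'et\'es alg\'ebriques de caract\'eristique $p$, M\'em. Soc. Math. France
{\bf 23} (1986), 7--32.

\bibitem{Be2} Berthelot, P.: Dualit\'e de Poincar\'e et formule de K\"unneth
en cohomologie rigide, C. R. Acad. Sci. Paris {\bf 325} (1997), 493--498.

\bibitem{BER} Blickle, M., Esnault, H., R\"ulling, K.: Characteristic $0$ and
$p$ analogies, and some motivic cohomology, arXiv:math/0512190.

\bibitem{B} Bloch, S.: Lectures on algebraic cycles, Duke University
Mathematics Series IV (1980).

\bibitem{BJAG} Bloch, S.: The moving lemma for higher Chow groups,
J. Algebraic Geom. {\bf 3} (1994), 537--568.

\bibitem{BEL} Bloch, S., Esnault, H., Levine, M.: Decomposition of the
diagonal and eigenvalues of Frobenius for Fano hypersurfaces, Amer. J. Math.
{\bf 127} (2005), 193--207. Numbering as in arXiv:math/0302109.

\bibitem{CZ} Chen, Q., Zhu, Y.: Strong approximation over function fields,
arXiv:1510.04647.

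\bibitem{CL} Chiarellotto, B., Le Stum, B.: Pentes en cohomologie rigide et
$F$-isocristaux unipotents, Manuscripta Math. {\bf 100} (1999), 455--468.

\bibitem{DJ} de Jong, A. J.: Smoothness, semi-stability and alterations,
Publ. Math. IH\'ES {\bf 83} (1996), 51--93.

\bibitem{DeInt} Deligne, P.: Th\'eor\`eme d'int\'egralit\'e, appendix to
Expos\'e XXI of SGA 7 II, Lecture Notes in Math. {\bf 340}, Springer (1973).

\bibitem{De} Deligne, P.: Th\'eorie de Hodge III, Publ. Math. IH\'ES {\bf 44}
(1974), 5--77.

\bibitem{DD} Deligne, P., Dimca, A.: Filtrations de Hodge et par l'ordre du
p\^ole pour les hypersurfaces singuli\`eres, Ann. Sci. \'Ecole Norm. Sup.
{\bf 23} (1990), 645--656.

\bibitem{E} Esnault, H.: Hodge type of subvarieties of $\P^n$ of small
degrees, Math. Ann. {\bf 288} (1990), 549--551.

\bibitem{E3} Esnault, H.: Eigenvalues of Frobenius acting on the $\ell$-adic
cohomology of complete intersections of low degree, C. R. Math. Acad. Sci.
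Paris {\bf 337} (2003), 317--320.

\bibitem{EK} Esnault, H., Katz, N.: Cohomological divisibility and point
count divisibility, Compositio Math. {\bf 141} (2005), 93--100.

\bibitem{ENS} Esnault, H., Nori, M., Srinivas, V.: Hodge type of projective
varieties of low degree, Math. Ann. {\bf 293} (1992), 1--6.

\bibitem{Ka} Katz, N.: On a theorem of Ax, Amer. J. Math. {\bf 93} (1971),
485--499.

\bibitem{Ro} Roitman, A. A.: Rational equivalence of zero-dimensional cycles,
Mat. Zametki {\bf 28} (1980), 85--90.

\bibitem{WZ} Wan, D., Zhang, D.: Hodge and Frobenius colevels of algebraic
varieties, arXiv:2309.16290.

\end{thebibliography}

\end{document}
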